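\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{det}

\begin{document}
\title{Strong field asymptotics of the fermion determinant in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how the renormalized Euclidean fermion determinant on $\R^4$ behaves when the external gauge field becomes strong. For an Abelian field $\lambda F$, where $F$ has an arbitrarily small amount of smoothness and decay beyond $L^2$, its logarithm equals the Euler--Heisenberg action up to $O(\lambda^{2-\delta})$. The leading term is $(24\pi^2)^{-1}\lambda^2\log\lambda\int(|F|^2-3|\Pf F|)$. No symmetry, nondegeneracy or hypothesis on zero modes is needed. It follows that the determinant of quantum electrodynamics is not integrable against the smoothed and localized free photon measure for any nonzero charge, which answers a question of Fry. For all unitary connections we bound the logarithm of the determinant from both sides by the Yang--Mills energy times a logarithm, and we find the leading strong field term in the non-Abelian case as well. The proofs rest on an estimate for the relative heat trace which is linear in the Yang--Mills energy and uniform in time.
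\end{abstract}

\section{Introduction}
The following conventions are in force in the whole article.
\begin{itemize}
\item $N\ge1$ is an integer and $m>0$ is a real number, the mass.
\item A \emph{connection} is a $\mathfrak u(N)$-valued $1$-form $A$ on $\R^4$ of class $W^{1,2}_{loc}$. Its curvature is $F_A=dA+A\wedge A$ and its Dirac operator on $L^2(\R^4;\C^4\otimes\C^N)$ is $D_A$.
\item $|F|^2=\sum_{\mu<\nu}\tr(F_{\mu\nu}^*F_{\mu\nu})$ and $YM(A)=\int_{\R^4}|F_A|^2$.
\end{itemize}
Let $K_A(t,x)$ be the trace of the kernel of $e^{-tD_A^2}$ on the diagonal. Following Schwinger \cite{Schwinger}, the relative heat trace and the renormalized fermion determinant are defined by
\begin{align}
R_A(t)&=\int_{\R^4}\Big(K_A(t,x)-\frac{N}{4\pi^2t^2}\Big)dx,\notag\\
\log\Det_m(A)&=\frac12\int_0^\infty\Big(\frac{YM(A)}{12\pi^2}-R_A(t)\Big)e^{-tm^2}\frac{dt}{t}.\label{defdet}
\end{align}
The first term in \eqref{defdet} is the charge renormalization. The determinant is the weight which a gauge field acquires when the fermions are integrated out.

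The growth of $\Det_m(\lambda A)$ for large $\lambda$ has been studied since the 1970s, see Adler \cite{Adler}, Itzykson--Parisi--Zuber \cite{IPZ} and the survey \cite{FrySurvey}. For real $\lambda$ it decides whether the remaining integral over the gauge field converges. Trace ideal estimates give upper bounds of the form $\exp(C|\lambda|^{4+\varepsilon})$, with constants depending on the potential rather than on its curvature (see Seiler \cite{Seiler}). On a lattice the determinant is bounded, by the diamagnetic inequality of Brydges--Fr\"ohlich--Seiler \cite{BFS}, but in four dimensions the divergent charge renormalization destroys this bound. Our first result is a gauge invariant estimate from both sides, with no smallness assumption.

\begin{theorem}[energy bounds]\label{thmenergy}
There is a constant $C$, depending only on $N$, such that every connection of finite energy satisfies
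\begin{equation}\label{heatbound}
\int_{\R^4}\Big|K_A(t,x)-\frac{N}{4\pi^2t^2}\Big|\,dx\le C\,YM(A)\qquad\text{for all }t>0.
\end{equation}
If in addition $\int(|\nabla_AF_A|^2+|F_A|^3)\le\Lambda^2\,YM(A)$ for some $\Lambda>0$, then the integral \eqref{defdet} converges absolutely and
\begin{equation}\label{detbound}
|\log\Det_m(A)|\le C\,YM(A)\log\Big(1+\frac{\Lambda}{m}\Big).
\end{equation}
\end{theorem}

In electrodynamics, where $N=1$, the determinant depends only on $F=dA$, and we also write it as $\Det_m(F)$. Put $\Pf F=F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23}$ and define $b_1\ge b_2\ge0$ by $b_1^2+b_2^2=|F|^2$ and $b_1b_2=|\Pf F|$. For a \emph{constant} field, the value of \eqref{defdet} per unit volume is the Euler--Heisenberg Lagrangian \cite{HE,Schwinger}
\[
\mathcal L_m(F)=\frac1{8\pi^2}\int_0^\infty\Big(1+\frac{t^2|F|^2}{3}-t^2b_1b_2\coth(tb_1)\coth(tb_2)\Big)e^{-tm^2}\frac{dt}{t^3}.
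\]
Inserting a variable field into this formula is a standard approximation in physics. Gravejat--Lewin--S\'er\'e \cite{GLS} justified it for the Pauli--Villars regulated vacuum energy of static, purely magnetic, slowly varying fields. The strong field limit at fixed mass is more delicate, because its leading term comes from times $t$ so large that the field cannot be treated as constant.

For $0<s\le1$, let $\mathcal X^s$ be the Hilbert space of closed $i\R$-valued $2$-forms with
\[
\|F\|_{\mathcal X^s}^2=\int(1+|x|)^{2s}|F|^2\,dx+\int(1+|\xi|)^{2s}|\widehat F|^2\,d\xi<\infty.
\]
Each such form is the curvature of a connection, which is unique up to gauge. The following theorem is our main result.

\begin{theorem}[Euler--Heisenberg asymptotics]\label{thmEH}
Let $0<s\le1$, $m_0>0$ and $\delta=s^3/500$. For all $F\in\mathcal X^s$, $\lambda\ge1$ and $m\ge m_0$, the integral defining $\log\Det_m(\lambda F)$ converges absolutely and
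\begin{equation}\label{EH}
\Big|\log\Det_m(\lambda F)-\int_{\R^4}\mathcal L_m(\lambda F(x))\,dx\Big|\le C\lambda^{2-\delta},
\end{equation}
where $C$ depends only on $s$, $m_0$ and a bound for $\|F\|_{\mathcal X^s}$. In particular, for fixed $m$ and uniformly on bounded subsets of $\mathcal X^s$,
\begin{equation}\label{leading}
\log\Det_m(\lambda F)=\beta(F)\,\lambda^2\log\lambda+O(\lambda^2),
\end{equation}
where
\[
\beta(F)=\frac1{24\pi^2}\int_{\R^4}\big(|F|^2-3|\Pf F|\big).
\]
\end{theorem}

The closest earlier work is that of Fry \cite{Fry}. He argued, at a physical level of rigour, that the determinant grows faster than $\exp(c\lambda^2\int|F|^2)$ for potentials which support no zero modes, and that zero modes can turn this growth into decay. For constant self-dual fields the effect of zero modes on the logarithmic term is well known \cite{DGS}. Theorem \ref{thmEH} shows that the deciding quantity is the local functional $\beta$. It takes both signs on smooth compactly supported potentials, so decay also occurs without any zero modes (see Remark \ref{signs}).

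The question behind \cite{Fry} is whether the renormalized determinant is integrable with respect to the Gaussian measure of the photon field once ultraviolet and volume cutoffs are imposed, and whether zero modes can bring this about. The uniformity in \eqref{leading} gives a negative answer.

\begin{theorem}[divergence of Gaussian averages]\label{thmgauss}
Let $\mu$ be a centred Gaussian measure on $\mathcal X^s$ whose support contains a field with $\beta>0$. Then
\[
\int\Det_m(F)^p\,d\mu(F)=\infty\qquad\text{for every }p>0.
\]
This applies to the law of $F=iq\,d\big(g\,(f*\mathbb A)\big)$, where $\mathbb A$ is the free Euclidean photon field in any covariant gauge, $q\neq0$ is the charge, $f$ is a real Schwartz function with $\int f=1$, and $g\in C_c^\infty(\R^4;\R)$ is not identically zero.
\end{theorem}

For $N\ge2$ the commutator term dominates the curvature of $\lambda A$, and the correction involving the Pfaffian has no counterpart at leading order.

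\begin{theorem}[non-Abelian asymptotics]\label{thmnonab}
For every smooth compactly supported connection $A$, as $\lambda\to\infty$,
\[
\log\Det_m(\lambda A)=\frac{\lambda^4\log\lambda}{12\pi^2}\int_{\R^4}|A\wedge A|^2+o(\lambda^4\log\lambda).
\]
\end{theorem}

The proof of Theorem \ref{thmenergy} uses that four is the critical dimension for the Yang--Mills energy. We localize by finite propagation speed, as in Cheeger--Gromov--Taylor \cite{CGT}. On a ball of small energy we pass to a Coulomb gauge, where the heat density is a smooth function of the potential in $L^4$ and has no linear term. On the other balls we count eigenvalues.

For Theorem \ref{thmEH} we freeze the field up to a time slightly larger than $1/\lambda$. For smooth fields and times comparable to $1/\lambda$, such asymptotics are due to Bismut \cite{Bismut}. In the work of Bismut--Vasserot \cite{BV} on analytic torsion, larger times are controlled by a spectral gap which comes from positivity of the curvature. We have no such gap, and $\Pf F$ changes sign unless it vanishes identically, since its integral is zero. We show instead that the chirality density cannot move where one of the two chiralities has died out. This traps the heat trace between matching bounds up to times of order one.

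Section \ref{prelim} fixes the notation and recalls the formulas for constant fields. Section \ref{heatsection} contains the local estimates and the proof of Theorem \ref{thmenergy}. The other three theorems are proved in Section \ref{strongsection}. A perturbation lemma is proved in the appendix.

\section{Preliminaries}\label{prelim}
\subsection{Dirac operators and local densities}
Let $\gamma_1,\dots,\gamma_4$ be skew-Hermitian $4\times4$ matrices with $\gamma_\mu\gamma_\nu+\gamma_\nu\gamma_\mu=-2\delta_{\mu\nu}$. We write $\gamma(a)=\sum\gamma_\mu a_\mu$ and $D_A=\sum\gamma_\mu\partial_\mu+\gamma(A)$. The Hermitian involution $\Gamma=\pm\gamma_1\gamma_2\gamma_3\gamma_4$, whose sign is fixed in \eqref{mehler}, anticommutes with $D_A$. We set $\Pi^\pm=\frac12(1\pm\Gamma)$. For compactly supported $u\in H^1$, the Weitzenb\"ock formula and smooth approximation give
\begin{equation}\label{weitz}
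\|D_Au\|_{L^2}^2\ge\|\nabla_Au\|_{L^2}^2-3\int|F_A||u|^2.
\end{equation}

\paragraph*{Finite propagation speed}
If $A\in L^4$, on $\R^4$ or on a flat torus, then $\gamma(A)$ is infinitesimally $D_0$-bounded, so $D_A$ is self-adjoint on $H^1$. By the usual energy estimate, in which the Hermitian term $\gamma(A)$ cancels, $e^{i\sigma D_A}$ propagates with speed at most one. For $A\in L^4_{loc}(\R^4)$, we define $e^{i\sigma D_A}$ on compactly supported data by setting $A$ to zero outside a sufficiently large ball. This gives a unitary group, and $D_A$ denotes its self-adjoint generator (cf.\ \cite{Chernoff}). The compactly supported $H^1$ sections are invariant under the group and therefore form a core.

\paragraph*{Densities}
We write $\mathfrak S_p$ for the Schatten classes. Suppose that $\one_\Omega T\one_\Omega\in\mathfrak S_1$ for every bounded set $\Omega$. The \emph{density} of $T$ is the function $\rho\in L^1_{loc}$ with $\int\chi\rho=\Tr(\chi T\one_\Omega)$ for all bounded $\chi$ supported in $\Omega$. It satisfies $\|\rho\|_{L^1(\Omega)}\le\|\one_\Omega T\one_\Omega\|_{\mathfrak S_1}$, and it is nonnegative if $T\geq0$. For an even function $\varphi$, let $\rho_A^\pm[\varphi]$ be the density of $\Pi^\pm\varphi(D_A)$. We put
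\[
K_A^\pm(t,\cdot)=\rho^\pm_A[e^{-tz^2}],\qquad K_A=K_A^++K_A^-,\qquad S_A=K_A^+-K_A^-.
\]
These densities exist by Remark \ref{existence} below. The functions $K_A^\pm$ are nonnegative and nonincreasing in $t$.

\begin{notation}
$\mathcal B$ is the space of real even Schwartz functions on $\R$ whose Fourier transform is supported in $[-1,1]$, and $[\varphi]$ is a fixed Schwartz norm of sufficiently high order. We write $B_r=B_r(0)$, regard $B_4$ also as a subset of the torus $\mathbb T=\R^4/(10\mathbb Z)^4$, and fix $\zeta\in C_c^\infty(B_4;[0,1])$ with $\zeta=1$ on $B_3$. Unless we say otherwise, the constants implied by $\lesssim$ depend only on $N$.
\end{notation}

\paragraph*{Locality and scaling}
Let $\varphi\in\mathcal B$. By Fourier inversion, $\varphi(D_A)$ maps sections supported in $B_1$ to sections supported in $\overline{B_2}$. Suppose that two potentials, each defined on $\R^4$ or on $\mathbb T$, are related on $B_3$ by a gauge change $g\in W^{1,4}(B_3;U(N))$. Multiplication by $g$ preserves $H^1$ on this ball and carries solutions of one Dirac evolution equation to solutions of the other. Hence
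\begin{equation}\label{locality}
\rho_A^\pm[\varphi]\big|_{B_1}\ \text{ depends only on the gauge class of }A|_{B_3}.
\end{equation}
For the rescaled connection $A'(x)=rA(y+rx)$ we have
\begin{equation}\label{scaling}
\rho^\pm_{A'}[\varphi](x)=r^4\rho_A^\pm[\varphi(r\,\cdot)](y+rx),\qquad F_{A'}(x)=r^2F_A(y+rx).
\end{equation}
Thus $L^1$ norms of densities and $L^2$ norms of curvatures are both scale invariant. By the \emph{grid of scale $r$} we mean the balls $B_r(y)$ with $y\in\frac r2\mathbb Z^4$. They cover $\R^4$, and the balls $B_{4r}(y)$ have bounded overlap.

Finally, split the Fourier transform of $e^{-z^2}$ by an even dyadic partition of unity, whose $j$-th member is supported in $\{2^{j-2}\le|\sigma|\le2^j\}$ for $j\ge1$ and in $[-1,1]$ for $j=0$. This gives $\varphi_j\in\mathcal B$ with
\begin{equation}\label{dyadic}
e^{-tz^2}=\sum_{j\ge0}\varphi_j(r_jz),\qquad r_j=2^j\sqrt t,\qquad[\varphi_j]\le C_l2^{-jl}\ \text{ for every }l.
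\end{equation}

\subsection{Constant Abelian fields}
A constant $i\R$-valued $2$-form $G$ is the curvature of $A_G=\frac12\sum_{\mu,\nu}G_{\mu\nu}x_\mu dx_\nu$. Translations change $A_G$ by a gauge transformation, so its densities are constant. We write $k_\varphi^\pm(G)=\rho^\pm_{A_G}[\varphi]$ and $k^\pm(t,G)=K^\pm_{A_G}(t,\cdot)$, and put $k=k^++k^-$. By Mehler's formula, the scalar magnetic heat kernel equals $\prod_{i=1,2} b_i/(4\pi\sinh tb_i)$ on the diagonal. The two chiralities contribute the factors $2\cosh t(b_1\pm b_2)$. With the appropriate sign of $\Gamma$, we obtain (see \cite{Schwinger,Bismut})
\begin{equation}\label{mehler}
k(t,G)=\frac{b_1\coth(tb_1)\,b_2\coth(tb_2)}{4\pi^2},\qquad k^+(t,G)-k^-(t,G)=\frac{\Pf G}{4\pi^2}.
\end{equation}
Taylor expansion and the inequalities $b\le b\coth tb\le b+1/t$ give
\begin{gather}
\Big|k(t,G)-k(t,0)-\frac{|G|^2}{12\pi^2}\Big|\lesssim|G|^2\min\{1,t|G|\},\label{ksmall}\\
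0\le k(t,G)-\frac{|\Pf G|}{4\pi^2}\lesssim\frac1{t^2}+\frac{|G|}{t}.\label{klarge}
\end{gather}

\section{Heat trace estimates in the critical dimension}\label{heatsection}
\subsection{Coulomb gauges and eigenvalue counting}
We need Uhlenbeck's theorem \cite{Uhlenbeck} at the borderline exponent. The scale invariant form below is stated, for example, by Sil \cite[Section 3.2]{Sil}.

\begin{lemma}[Coulomb gauges]\label{coulomb}
There are $\varepsilon_0,C>0$, depending only on $N$, with the following property. If $B\subset\R^4$ is a ball of any radius, $A\in W^{1,2}(B)$ and $\|F_A\|_{L^2(B)}\le\varepsilon_0$, then there is $g\in W^{2,2}(B;U(N))$ such that $a=g^{-1}dg+g^{-1}Ag$ satisfies $d^*a=0$ and
\[
\|a\|_{L^4(B)}+\|\nabla a\|_{L^2(B)}\le C\|F_A\|_{L^2(B)}.
\]
\end{lemma}

The next lemma handles balls of large energy. It rests on a Cwikel--Lieb--Rozenblum bound; for such bounds on vector bundles over four-manifolds see Gursky--Kelleher--Streets \cite{GKS}. We prove the version we need by Rozenblum's covering method \cite{Rozenblum}.

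\begin{lemma}\label{counting}
For every connection $A$ and every $\varphi\in\mathcal B$,
\[
\|\varphi(D_A)\one_{B_1}\|_{\mathfrak S_1}\lesssim[\varphi]\Big(1+\int_{B_4}|F_A|^2\Big).
\]
\end{lemma}

\begin{remark}\label{existence}
Suppose that $\int_{B_r}|F_A|^2$ grows at most polynomially in $r$. By the lemma and scaling, the series $\sum_j\varphi_j(r_jD_A)\one_\Omega$ converges in $\mathfrak S_1$ for bounded $\Omega$. Hence $K_A^\pm$ exists and equals $\sum_j\rho_A^\pm[\varphi_j(r_j\,\cdot)]$ in $L^1_{loc}$.
\end{remark}

\begin{proof}
Let $H$ be the operator of the closed form $\|D_Au\|_{L^2}^2$ on $H^1_0(B_3)$, and let $n(E)$ be the number of its eigenvalues in $[0,E]$. We first show that
\begin{equation}\label{CLR}
n(E)\lesssim E^2+\int_{B_4}|F_A|^2\qquad\text{for }E\ge1.
\end{equation}
Put $V=E+3|F_A|$ and let $\varepsilon\le\min\{1,\varepsilon_0\}$ be a small constant. Each point of $\overline{B_3}$ is the centre of a ball $B$ of radius at most one with $\|V\|_{L^2(B)}=\varepsilon$. By Besicovitch's theorem, a subfamily with universally bounded overlap covers $\overline{B_3}$. It has $\lesssim\varepsilon^{-2}\int_{B_4}V^2$ members.

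Choose a Coulomb gauge $g$ on each of these balls. Let $u\in H^1_0(B_3)$, extended by zero, be such that $w=g^{-1}u$ has mean zero on each of them. This imposes $4N$ linear conditions per ball. The Sobolev--Poincar\'e inequality and Lemma \ref{coulomb} give
\[
\|u\|_{L^4(B)}\lesssim\|\nabla w\|_{L^2(B)}\lesssim\|\nabla_Au\|_{L^2(B)}+\varepsilon\|u\|_{L^4(B)}.
\]
For small $\varepsilon$ the last term can be absorbed, and so $\int_BV|u|^2\lesssim\varepsilon\int_B|\nabla_Au|^2$. We sum over the balls and fix $\varepsilon$ so small that $\int V|u|^2\le\frac12\int|\nabla_Au|^2$. Then \eqref{weitz} yields $\|D_Au\|^2_{L^2}\ge2E\|u\|^2_{L^2}$, and \eqref{CLR} follows from the min-max principle.

If $u$ lies in the range of $\varphi(D_A)\one_{B_1}$, then all the sections $D_A^lu$ belong to $H^1$ and are supported in $\overline{B_2}$. Therefore $H^lu=D_A^{2l}u$ for all $l$, and
\[
\varphi(D_A)\one_{B_1}=(1+H)^{-3}\,(1+D_A^2)^3\varphi(D_A)\one_{B_1}.
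\]
The operator $(1+D_A^2)^3\varphi(D_A)$ has norm $\lesssim[\varphi]$. By \eqref{CLR},
\[
\Tr(1+H)^{-3}=3\int_0^\infty\frac{n(E)}{(1+E)^4}\,dE\lesssim1+\int_{B_4}|F_A|^2.\qedhere
\]
\end{proof}

\subsection{Local estimates}
In this subsection we fix $\varphi\in\mathcal B$ with $[\varphi]\le1$. We also fix a chirality and omit it from the notation. For a $\mathfrak u(N)$-valued $1$-form $a\in L^4(\mathbb T)$, let $\varrho(a)$ be the density of $\Pi^\pm\varphi(D_a)$ on the torus. Choose an orthonormal basis $\{T_\alpha\}$ of the Hermitian $N\times N$ matrices, and write $\mathfrak u(N)$-valued forms as $a=\sum a^\alpha T_\alpha$ with $i\R$-valued components.

\begin{lemma}[dependence on the potential]\label{smooth}
There is $c_0=c_0(N)>0$ such that, for $M\ge1$, the map $\varrho$ is of class $C^3$ from the convex open set
\[
\mathcal O_M=\{a_0+a_1:\ \|a_0\|_{L^\infty}\le M,\ \|a_1\|_{L^4}<c_0\}\subset L^4(\mathbb T)
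\]
to $L^1(\mathbb T)$, and the following hold.
\begin{itemize}
\item[(i)] $\|d^l\varrho\|\lesssim M^{5+l}$ on $\mathcal O_M$ for $0\le l\le3$.
\item[(ii)] $d\varrho(0)=0$.
\item[(iii)] $d^2\varrho(0)[a,a]=\sum_\alpha d^2\varrho(0)[a^\alpha,a^\alpha]$, where the right side refers to rank one.
\end{itemize}
\end{lemma}

The proof is given in Appendix \ref{appsmooth}. By \eqref{locality}, $k_\varphi(G)=\varrho(\zeta A_G)$ on $B_1$. So $k_\varphi$ is a $C^3$ function of $G$ whose derivative vanishes at zero. Let $Q_\varphi$ be its quadratic Taylor term at zero. We extend it to $\mathfrak u(N)$-valued $2$-forms by $Q_\varphi(G)=\sum Q_\varphi(G^\alpha)$, which is invariant under conjugation.

\begin{proposition}[local estimates]\label{local}
Let $A\in W^{1,2}(B_4)$, and put $X=\|F_A\|_{L^2(B_4)}$ and $\tilde\rho_A=\rho_A[\varphi]-\rho_0[\varphi]$.
\begin{itemize}
\item[(a)] $\|\tilde\rho_A\|_{L^1(B_1)}\lesssim X^2$.
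\item[(b)] Let $N=1$ and $M\ge1$. If $G$ is constant, $|G|\le M$ and $Y=\|F_A-G\|_{L^2(B_4)}$, then
\[
\|\rho_A[\varphi]-k_\varphi(G)\|_{L^1(B_1)}\lesssim M^7(|G|+Y)Y.
\]
\item[(c)] $\|\tilde\rho_A-Q_\varphi(F_A)\|_{L^1(B_1)}\lesssim X\|\nabla_AF_A\|_{L^2(B_4)}+X^3$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $0<\varepsilon_1\le\min\{1,\varepsilon_0\}$ so small that Lemma \ref{coulomb} gives $\|a\|_{L^4}<c_0$ whenever the curvature has $L^2$ norm at most $\varepsilon_1$.

\smallskip\noindent\textbf{Proof of (a).} If $X>\varepsilon_1$, use Lemma \ref{counting}. Otherwise let $a$ be a Coulomb gauge of $A$ on $B_4$. By \eqref{locality}, $\tilde\rho_A=\varrho(\zeta a)-\varrho(0)$ on $B_1$. By Lemma \ref{smooth} (i) and (ii), this has $L^1$ norm $\lesssim\|a\|_{L^4}^2\lesssim X^2$.

We record a consequence. Taylor's formula for $|G|\le1$ and (a) for $|G|\ge1$ give
\begin{equation}\label{taylor}
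|k_\varphi(G)-k_\varphi(0)-Q_\varphi(G)|\lesssim|G|^3
\end{equation}
for all constant Abelian fields $G$.

\smallskip\noindent\textbf{Proof of (b).} If $Y>\varepsilon_1$, apply (a) to $A$ and to $A_G$. The resulting bound is $|G|^2+Y^2\lesssim M|G|Y+Y^2$. Otherwise Lemma \ref{coulomb}, applied to $A-A_G$, shows that $A$ is gauge equivalent on $B_4$ to $A_G+a$ with $\|a\|_{L^4}\lesssim Y$. The triangle with vertices $0$, $\zeta A_G$ and $\zeta(A_G+a)$ lies in $\mathcal O_{CM}$. Since $d\varrho(0)=0$, we have $\|d\varrho\|\lesssim M^7(|G|+Y)$ on this triangle. Integration along the side from $\zeta A_G$ to $\zeta(A_G+a)$ proves (b).

\smallskip\noindent\textbf{Proof of (c).} If $X>\varepsilon_1$, this follows from (a). Otherwise take a Coulomb gauge $a$ on $B_4$, and let $G$ be the mean of $F_a$ over $B_4$, so that $|G|\lesssim X$. Put $Z=\|\nabla_AF_A\|_{L^2(B_4)}+X^2$, which we may assume finite. From $\nabla F_a=\nabla_aF_a-[a,F_a]$ we get $\|\nabla F_a\|_{L^{4/3}}\lesssim Z$. The Sobolev--Poincar\'e inequality and $\|a\wedge a\|_{L^2}\lesssim X^2$ then give
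\[
\|F_a-G\|_{L^2(B_4)}+\|da-G\|_{L^2(B_4)}\lesssim\min\{X,Z\}.
\]
We use in turn Taylor's formula with Lemma \ref{smooth} (iii), part (b) for the Abelian potentials $a^\alpha$, and \eqref{taylor}. In $L^1(B_1)$ this gives
\begin{align*}
\tilde\rho_A&=\sum_\alpha\tilde\rho_{a^\alpha}+O(X^3)=\sum_\alpha\big(k_\varphi(G^\alpha)-k_\varphi(0)\big)+O(XZ)\\
&=Q_\varphi(G)+O(XZ)=Q_\varphi(F_a)+O(XZ).
\end{align*}
Since $Q_\varphi(F_a)=Q_\varphi(F_A)$, this is (c).
\end{proof}

\subsection{Bounds by the Yang--Mills energy}
\begin{proof}[Proof of Theorem \ref{thmenergy}]
Apply Proposition \ref{local} (a) to $\varphi_j/[\varphi_j]$ on each ball of the grid of scale $r_j$. By \eqref{scaling} and bounded overlap,
\[
\int\big|\rho_A^\pm[\varphi_j(r_j\,\cdot)]-\rho_0^\pm[\varphi_j(r_j\,\cdot)]\big|\lesssim[\varphi_j]\,YM(A).
\]
Summation over $j$ proves \eqref{heatbound}.

We shall also need a localized version. If $r_j\le L/10$ and $B_{r_j}(y)$ meets $\{|x|>L\}$, then $B_{4r_j}(y)\subset\{|x|>L/2\}$. The sum of $[\varphi_j]$ over the remaining $j$ is $\lesssim t/L^2$. Hence, for all $L>0$,
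\begin{equation}\label{tail}
\int_{|x|>L}\Big|K_A(t,x)-\frac N{4\pi^2t^2}\Big|\,dx\lesssim\int_{|x|>L/2}|F_A|^2+\frac t{L^2}\,YM(A).
\end{equation}

Next, $k^\pm(1,G)=\sum_j2^{-4j}k^\pm_{\varphi_j}(4^jG)$. By \eqref{taylor} and \eqref{dyadic}, the quadratic Taylor term of $k(1,G)$ is therefore $\sum_{j,\pm}Q^\pm_{\varphi_j}(G)$. By \eqref{ksmall} this sum equals $|G|^2/(12\pi^2)$. The identity extends to all ranks by summing over components.

Now apply Proposition \ref{local} (c) on the grids. On a ball of the grid of scale $r$, the term $\|\nabla_AF_A\|_{L^2}$ acquires a factor $r$, and $X^3\lesssim r^2\int_{B_{4r}(y)}|F_A|^3$ by H\"older's inequality. Summing over the balls and over $j$, we find
\begin{equation}\label{UV}
\Big|R_A(t)-\frac{YM(A)}{12\pi^2}\Big|\lesssim\sqrt t\,\|F_A\|_{L^2}\|\nabla_AF_A\|_{L^2}+t\int|F_A|^3.
\end{equation}
Together with \eqref{heatbound}, this bounds the left side by $C\,YM(A)\min\{1,\Lambda\sqrt t\}$. Integration against $e^{-tm^2}dt/t$ gives \eqref{detbound}.
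\end{proof}

\section{Determinants in strong fields}\label{strongsection}
\subsection{Freezing the field}
For $F\in L^2$, put $\omega_F(r)=\sup_{|h|\le r}\|F(\cdot+h)-F\|_{L^2}$. Note that $\omega_F(lr)\le l\,\omega_F(r)$ for integers $l\geq1$.

\begin{proposition}\label{freeze}
Let $N=1$ and $F=F_A\in L^2(\R^4)$. For all $t>0$ and $M\ge1$,
\[
\int\big|K_A^\pm(t,x)-k^\pm(t,F(x))\big|\,dx\lesssim M^7\|F\|_{L^2}\,\omega_F(\sqrt t)+\int_{\{t|F|>M\}}|F|^2.
\]
\end{proposition}

\begin{proof}
Let $\varphi\in\mathcal B$ with $[\varphi]\le1$, and let $B_1(y)$ belong to the grid of scale one. Let $G$ be the mean of $F$ over $B_4(y)$. Let $X_y$ and $Y_y\le X_y$ be the norms of $F$ and $F-G$ in $L^2(B_4(y))$, and put
\[
I_y=\int_{B_1(y)}\big|\rho_A^\pm[\varphi](x)-k_\varphi^\pm(F(x))\big|\,dx.
\]
If $|G|\le2M$, we compare both terms with $k^\pm_\varphi(G)$. To do so we apply Proposition \ref{local} (b) to $A$ and, for each $x$, to the constant field $F(x)$. This gives $I_y\lesssim M^7X_yY_y$. If $|G|>2M$, we use part (a) in the same way and get $I_y\lesssim X_y^2\lesssim Y_y^2+|G|^2$. In this case Jensen's inequality gives
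\[
|G|^2\le4(|G|-M)_+^2\lesssim\int_{B_4(y)}(|F|-M)_+^2.
\]
Since $Y_y^2\lesssim\int_{|h|\le8}\int_{B_4(y)}|F(x+h)-F(x)|^2\,dx\,dh$, we have $\sum_yY_y^2\lesssim\omega_F(1)^2$. Thus
\[
\sum_yI_y\lesssim M^7\|F\|_{L^2}\,\omega_F(1)+\int_{\{|F|>M\}}|F|^2.
\]
Use this for $\varphi_j$ at the scale $r_j$, with $4^jM$ in place of $M$. The last domain of integration becomes $\{r_j^2|F|>4^jM\}=\{t|F|>M\}$, and $\omega_F(r_j)\le2^j\omega_F(\sqrt t)$. Since $\sum2^{15j}[\varphi_j]<\infty$, the proposition follows.
\end{proof}

\subsection{Transport of chirality}
The following lemma takes the place of a spectral gap. It is a local form of the McKean--Singer argument \cite{MS}. What matters is that the error contains the \emph{product} of the two chiral densities, taken at the earlier time.

\begin{lemma}\label{chiral}
Let $YM(A)<\infty$, $\chi\in C_c^\infty(\R^4;\R)$ and $0<t_1\le t$. Then
\[
\Big|\int\chi\,\big(S_A(t,\cdot)-S_A(t_1,\cdot)\big)\Big|\le\sqrt t\int|\nabla\chi|\sqrt{K_A^+(t_1,\cdot)\,K_A^-(t_1,\cdot)}.
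\]
\end{lemma}

\begin{proof}
We omit the subscript $A$. Let $J^\pm(\tau,\cdot)\ge0$ be the density of $\Pi^\pm D^2e^{-\tau D^2}$. Then
\begin{equation}\label{Jint}
\int_{t_1}^tJ^\pm(\tau,\cdot)\,d\tau=K^\pm(t_1,\cdot)-K^\pm(t,\cdot)\le K^\pm(t_1,\cdot).
\end{equation}
Fix $\tau>0$ and put $P=e^{-\tau D^2/2}$. Since $z^{2l}e^{-\tau z^2}\le C_{l,\tau}e^{-\tau z^2/2}$, the operators $\one_\Omega D^lP$ are Hilbert--Schmidt for bounded $\Omega$. So if $T$ is multiplication by a bounded matrix function with compact support, then $(D^lP)T(D^{l'}P)$ is of trace class. By cyclicity, its trace depends only on $l+l'$.

On the domain of $D$ we have $D\chi\Gamma+\chi\Gamma D=\gamma(d\chi)\Gamma$. We multiply this identity by $DP$ on the left and by $P$ on the right, and take traces. For an orthonormal basis $\{u_n\}$ and $v_n=Pu_n$, the result is
\[
2\int\chi\,(J^+-J^-)(\tau,\cdot)=\sum_n\big\langle Dv_n,\gamma(d\chi)\Gamma v_n\big\rangle_{L^2}.
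\]
Now $\sum_n|\Pi^\pm v_n|^2=K^\pm(\tau,\cdot)$ and $\sum_n|\Pi^\pm Dv_n|^2=J^\pm(\tau,\cdot)$. Since $\gamma(d\chi)$ exchanges the chiralities, the pointwise Cauchy--Schwarz inequality gives
\[
\Big|\int\chi\,(J^+-J^-)\Big|\le\frac12\int|\nabla\chi|\Big(\sqrt{J^+K^-}+\sqrt{J^-K^+}\Big)
\]
at time $\tau$. Integrate over $\tau\in[t_1,t]$. We have $K^\mp(\tau,\cdot)\le K^\mp(t_1,\cdot)$, and \eqref{Jint} implies $\int_{t_1}^t\sqrt{J^\pm}\,d\tau\le\sqrt{t\,K^\pm(t_1,\cdot)}$. This proves the lemma.
\end{proof}

\subsection{The Euler--Heisenberg formula}
\begin{proof}[Proof of Theorem \ref{thmEH}]
In this proof the implied constants depend on $s$, $m_0$ and a bound for $\|F\|_{\mathcal X^s}$. The Sobolev and H\"older inequalities show that $F$ is bounded in $L^{2+s}\cap L^{2-s/2}$. Moreover, for all $r,L,T>0$,
\begin{equation}\label{moduli}
\omega_F(r)\lesssim r^s,\qquad\int_{|x|>L}|F|^2\lesssim L^{-2s},\qquad\int_{\{|F|>T\}}|F|^2\lesssim T^{-s}.
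\end{equation}
Let $K^\pm$, $K$, $S$ and $R$ refer to a connection with curvature $\lambda F$, and put
\[
R_*(t)=\int\big(k(t,\lambda F(x))-k(t,0)\big)\,dx.
\]
If $R$ is replaced by $R_*$ in \eqref{defdet}, the resulting double integral converges absolutely, by \eqref{ksmall} and $F\in L^2\cap L^{2+s}$. Its value is $\int\mathcal L_m(\lambda F)$. So both the convergence claim and \eqref{EH} will follow from
\begin{equation}\label{goal}
\int_0^\infty|R(t)-R_*(t)|\,e^{-tm_0^2}\,\frac{dt}t\lesssim\lambda^{2-\delta}.
\end{equation}
We use the parameters
\[
\kappa=\frac s{50},\qquad\tau=\lambda^\kappa,\qquad t_1=\frac\tau\lambda\le\lambda^{-1/2},\qquad L=\tau^{1/4},\qquad\eta=\tau^{-s/2}=L^{-2s}.
\]

\noindent\textbf{Step 1: Short times.} For $t\le t_1$, apply Proposition \ref{freeze} with $M=\tau t^{-\kappa}$. Then $1\le M\le t^{-3\kappa}$ and $\lambda t/M\le t^\kappa$. By \eqref{moduli},
\begin{equation}\label{short}
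\lambda^{-2}\int\big|K^\pm(t,x)-k^\pm(t,\lambda F(x))\big|\,dx\lesssim t^{s/2-21\kappa}+t^{\kappa s}\lesssim t^{\kappa s}.
\end{equation}
Since $t_1^{\kappa s}\le\eta$, these times contribute $\lesssim\lambda^2\eta$ to \eqref{goal}.

\smallskip\noindent\textbf{Step 2: The chiralities are separated at time $t_1$.} Put $p=\Pf F/(4\pi^2)$ and $I=\int|p|$. For $t\ge t_1$, \eqref{klarge} gives
\begin{equation}\label{model}
\int_{B_L}\big|\lambda^{-2}k(t,\lambda F)-|p|\big|+\int_{B_L}\lambda^{-2}k(t,0)\lesssim\frac{L^4}{\tau^2}+\frac{L^2}\tau\lesssim\eta.
\end{equation}
Combining this with \eqref{short} and \eqref{mehler}, we get
\begin{equation}\label{att1}
\int_{B_L}\big|\lambda^{-2}K(t_1,\cdot)-|p|\big|+\int_{B_L}\big|\lambda^{-2}S(t_1,\cdot)-p\big|\lesssim\eta.
\end{equation}
Hence, at time $t_1$, we have $\int_{B_L}(K-|S|)\lesssim\lambda^2\eta$ and $\int_{B_L}(K+|S|)\lesssim\lambda^2$. Since $4K^+K^-=(K-|S|)(K+|S|)$, it follows that
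\begin{equation}\label{separated}
\lambda^{-2}\int_{B_L}\sqrt{K^+(t_1,\cdot)K^-(t_1,\cdot)}\lesssim\eta^{1/2}.
\end{equation}

\noindent\textbf{Step 3: Long times.} Let $\chi$ be the convolution of $\one_{B_{L/2}}\operatorname{sign}p$ with an even nonnegative mollifier supported in $B_h$, where $h=\eta^{1/4}/4$. Then $\chi\in C_c^\infty(B_L)$, $|\chi|\le1$ and $|\nabla\chi|\lesssim\eta^{-1/4}$. For $|y|\le h$ we have $\|p(\cdot+y)-p\|_{L^1}\lesssim\omega_F(h)$. Moving the mollifier onto $p$ and using \eqref{moduli}, we obtain
\[
\int\chi p\ge I-C(L^{-2s}+h^s)\ge I-C\eta^{s/4}.
\]
Let $t\ge t_1$. Monotonicity in time and \eqref{att1} give the upper bound
\[
\lambda^{-2}\int_{B_L}K(t,\cdot)\le I+C\eta.
\]
Lemma \ref{chiral}, \eqref{att1} and \eqref{separated} give the lower bound
\[
\lambda^{-2}\int_{B_L}K(t,\cdot)\ge\lambda^{-2}\int\chi\,S(t,\cdot)\ge I-C\eta^{s/4}-C\sqrt t\,\eta^{1/4}.
\]
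The free density on $B_L$ is controlled by \eqref{model}, and the complement of $B_L$ by \eqref{tail}. Altogether,
\[
|\lambda^{-2}R(t)-I|\lesssim\eta^{s/4}(1+t)\qquad\text{for }t\ge t_1.
\]
Using \eqref{model} on $B_L$ and \eqref{ksmall} outside, we also have $|\lambda^{-2}R_*(t)-I|\lesssim\eta$. So the times $t\ge t_1$ contribute $\lesssim\lambda^2\eta^{s/4}(1+\log\lambda)$ to \eqref{goal}. As $\eta^{s/4}=\lambda^{-s^3/400}$, this proves \eqref{goal}.

\smallskip\noindent\textbf{Step 4: The leading term.} Split the integral defining $\mathcal L_m(G)$ at $t=1/|G|$. Use \eqref{ksmall} below this time and \eqref{klarge} above it. The result is
\[
\mathcal L_m(G)=\frac{|G|^2-3|\Pf G|}{24\pi^2}\,\log\Big(1+\frac{|G|}{m^2}\Big)+O(|G|^2).
\]
For $G=\lambda F(x)\ne0$ and $\lambda\ge1$, the logarithm differs from $\log\lambda$ by at most $\log2+|\log(|F(x)|/m^2)|$. The integral $\int|F|^2\,\big|\log|F|\big|$ is controlled by the norm of $F$ in $L^{2+s}\cap L^{2-s/2}$. This proves \eqref{leading}.
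\end{proof}

\begin{remark}
Since \eqref{EH} is uniform in $m\ge m_0$, it also covers slowly varying fields. By scaling, $\Det_m(F(\varepsilon\,\cdot))=\Det_{m/\varepsilon}(\varepsilon^{-2}F)$. Hence, as $\varepsilon\to0$,
\[
\varepsilon^4\log\Det_m(F(\varepsilon\,\cdot))=\int\mathcal L_m(F(x))\,dx+O(\varepsilon^{2\delta}).
\]
\end{remark}

\begin{remark}\label{signs}
Both signs of $\beta$ occur. If $A=ig\,dx_1$ with $0\ne g\in C_c^\infty(\R^4;\R)$, then $\Pf F_A=0$ and $\beta>0$. Next, consider the potentials
\[
A=i\,\frac{u(\log|x|)}{|x|^2}\,(x_1dx_2-x_2dx_1+x_3dx_4-x_4dx_3),\qquad u\in C_c^\infty(\R;\R),
\]
which belong to the symmetric family used in \cite{Fry}. Here $\{b_1,b_2\}=|x|^{-2}\{|u'|,2|u|\}$, so
\[
\beta(F_A)=\frac1{12}\int_\R\big(u'^2+4u^2-6|uu'|\big).
\]
This expression is continuous on $H^1(\R)$ and equals $-1/6$ at $u(\sigma)=e^{-2|\sigma|}$. It is therefore negative for some $u\in C_c^\infty$. In particular, the logarithm in \eqref{detbound} is needed in both the upper and the lower bound.

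For smooth $A$ supported in a ball $\Omega$, an $L^2$ solution of $D_{\lambda A}\psi=0$ satisfies $\psi=-\lambda D_0^{-1}\gamma(A)\psi$. The operator $\one_\Omega D_0^{-1}\gamma(A)$ is compact on $L^2(\Omega)$, so zero modes exist only for a discrete set of $\lambda$. Decay at the rate $\exp(-c\lambda^2\log\lambda)$ thus requires no zero modes.
\end{remark}

\subsection{Gaussian averages}
We use two facts about a centred Gaussian measure $\mu$ on a separable Hilbert space (see \cite{Bogachev}). Its support is the closure of its Cameron--Martin space $\mathcal H$. For a symmetric Borel set $U$ and $H\in\mathcal H$, the Cameron--Martin formula gives
\begin{equation}\label{shift}
\mu(U+H)\ge\mu(U)\exp\big(-\tfrac12\|H\|_{\mathcal H}^2\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmgauss}]
Since $\beta$ is continuous on $L^2$, there is $H\in\mathcal H$ with $\beta(H)>0$. Let $U$ be a ball in $\mathcal X^s$ centred at zero with $\mu(U)>0$. The fields $H+G/\lambda$ with $G\in U$ converge uniformly to $H$ in $\mathcal X^s$ as $\lambda\to\infty$. By \eqref{leading}, for large $\lambda$ we have $\log\Det_m\ge\frac12\beta(H)\lambda^2\log\lambda$ on all of $U+\lambda H$. By \eqref{shift},
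\[
\int\Det_m(F)^p\,d\mu\ge\mu(U)\exp\Big(\frac p2\,\beta(H)\lambda^2\log\lambda-\frac{\lambda^2}2\|H\|_{\mathcal H}^2\Big).
\]
The right side tends to infinity with $\lambda$.

For the last assertion, the law of $F$ is a centred Gaussian measure on $\mathcal X^s$. In every covariant gauge, the Cameron--Martin space of $\mathbb A$ contains all smooth, compactly supported, divergence free $1$-forms. In particular it contains
\[
h_r=\partial_2\big(x_2\zeta(x/r)\big)\,dx_1-\partial_1\big(x_2\zeta(x/r)\big)\,dx_2.
\]
These forms are uniformly bounded and equal $dx_1$ on $B_{3r}$. So $f*h_r\to dx_1$ in $C^\infty_{loc}$ as $r\to\infty$. The support of the law of $F$ therefore contains $iq\,dg\wedge dx_1$, and this field has $\beta>0$ by Remark \ref{signs}.
\end{proof}

\begin{remark}
Theorem \ref{thmgauss} concerns schemes in which the fermion cutoff is removed before the gauge field is integrated. It says nothing against lattice regularizations, where the determinant is bounded \cite{BFS}.
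\end{remark}

\subsection{Non-Abelian potentials}
\begin{proof}[Proof of Theorem \ref{thmnonab}]
Here the constants may depend on $A$ and $m$. We have $YM(\lambda A)=\lambda^4\int|A\wedge A|^2+O(\lambda^3)$. By \eqref{heatbound} and \eqref{UV}, the bracket in \eqref{defdet} is $O(\lambda^4\min\{1,\lambda\sqrt t\})$. Fix $\tau\ge1$ and put $t_1=\tau\lambda^{-2}$, where $\lambda$ is so large that $t_1<1$. The times outside $[t_1,1]$ contribute $O(\lambda^4(1+\log\tau))$ to \eqref{defdet}, and $\frac12\int_{t_1}^1e^{-tm^2}dt/t=\log\lambda+O(1+\log\tau)$. It therefore suffices to prove that
\begin{equation}\label{nagoal}
\lim_{\tau\to\infty}\ \limsup_{\lambda\to\infty}\ \sup_{t_1\le t\le1}\lambda^{-4}|R_{\lambda A}(t)|=0.
\end{equation}
Take $L$ so large that $A$ is supported in $B_{L/2}$. For $t_1\le t\le1$, monotonicity and \eqref{tail} give
\begin{equation}\label{nabound}
\lambda^{-4}|R_{\lambda A}(t)|\le\lambda^{-4}\int_{B_L}K_{\lambda A}(t_1,x)\,dx+C\Big(\frac{L^4}{\tau^2}+\frac1{L^2}\Big).
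\end{equation}

This time we freeze the potential rather than the curvature. For fixed $x$, the heat density of the constant potential $\lambda A(x)$ at time $t_1$ is $\lambda^4\theta(\tau,x)$, where
\[
\theta(\tau,x)=\frac1{(2\pi)^4}\int_{\R^4}\tr\exp\big(-\tau\,\gamma(i\xi+A(x))^2\big)\,d\xi.
\]
Consider a ball $B_{r_j}(y)$ of the grid of scale $r_j=2^j\sqrt{t_1}$. After rescaling, $\lambda A$ and the constant potentials $\lambda A(x)$ with $x\in B_{r_j}(y)$ are bounded by $M_j=C2^j\sqrt\tau\ge1$. On $B_4$ they differ from the rescaled constant potential $\lambda A(y)$ by $O(M_jr_j)$. By \eqref{locality} and Lemma \ref{smooth} (i), the $j$-th terms of $K_{\lambda A}(t_1,\cdot)$ and $\lambda^4\theta(\tau,\cdot)$ in the expansion \eqref{dyadic} differ by $O([\varphi_j]M_j^7r_j)$ in $L^1(B_{r_j}(y))$. At most $C(1+L/r_j)^4$ balls of the grid meet $B_L$. Summing over these balls and over $j$, we find
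\[
\int_{B_L}\big|K_{\lambda A}(t_1,x)-\lambda^4\theta(\tau,x)\big|\,dx\le C_{\tau,L}\,\lambda^3.
\]
The matrix $\gamma(i\xi+A(x))$ is Hermitian, and its determinant is a nonzero polynomial in $\xi$. So it is invertible for almost every $\xi$, and $\int_{B_L}\theta(\tau,x)\,dx\to0$ as $\tau\to\infty$ by dominated convergence. In \eqref{nabound} we let $\lambda$, then $\tau$, and then $L$ tend to infinity. This proves \eqref{nagoal}.
\end{proof}

\begin{appendices}
\section{Dependence of the density on the potential}\label{appsmooth}
\begin{proof}[Proof of Lemma \ref{smooth}]
Put $U_a=(D_a+i)^{-1}$ on $\mathbb T$, so that $\|U_a\|\le1$. The free resolvent $U_0$ belongs to $\mathfrak S_5$ and maps $L^2$ boundedly to $L^4$. Choose $c_0$ so that $\|a_1\|_{L^4}<c_0$ implies $\|\gamma(a_1)U_0\|\le\frac12$. For $a=a_0+a_1\in\mathcal O_M$, the resolvent identity gives
\[
U_a=U_0\big(1+\gamma(a_1)U_0\big)^{-1}\big(1-\gamma(a_0)U_a\big).
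\]
Hence $\|U_a\|_{\mathfrak S_5}\lesssim M$ and $\|\gamma(h)U_a\|\lesssim M\|h\|_{L^4}$. By the Neumann series, $a\mapsto U_a$ is smooth with values in $\mathfrak S_5$, and its derivative is $h\mapsto-U_a\gamma(h)U_a$. For $l\le3$, its $l$-th derivative is $\lesssim M^{l+1}$ in $\mathfrak S_5$ and $\lesssim M^l$ in operator norm.

The Schwartz function $(z+i)^5\varphi(z)$ is a smooth function of $w=(z-i)/(z+i)$ on the unit circle. Its Fourier coefficients satisfy $\sum(1+|n|)^3|c_n|\lesssim[\varphi]\le1$. In terms of the unitary operator $W_a=1-2iU_a$, we have
\begin{equation}\label{cayley}
\varphi(D_a)=U_a^5\sum_{n\in\mathbb Z}c_nW_a^n.
\end{equation}
By Leibniz' rule and $W_a^{-1}=W_a^*$, the $l$-th derivative of $W_a^n$ is $\lesssim(1+|n|)^lM^l$ in operator norm. The $l$-th derivative of $U_a^5$ is $\lesssim M^{5+l}$ in $\mathfrak S_1$, by H\"older's inequality for Schatten norms. Thus $a\mapsto\varphi(D_a)$ is of class $C^3$ with values in $\mathfrak S_1$, with the bounds claimed in (i). Taking the density is a linear contraction from $\mathfrak S_1$ to $L^1$, so (i) follows.

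For (ii), note that $\varrho$ is invariant under conjugation of $a$ by constant unitary matrices. Averaging over $U(N)$ shows that $d\varrho(0)[a]=d\varrho(0)[a']$, where $a'=N^{-1}(\tr a)\,\mathrm{Id}$. Next we use charge conjugation, as in Furry's theorem. The real algebra generated by the $\gamma_\mu$ is the algebra of $2\times2$ quaternionic matrices, so there is an antiunitary map of $\C^4$ which commutes with all $\gamma_\mu$. Its tensor product with complex conjugation on $\C^N$ commutes with $\Pi^\pm$ and carries $D_a$ to $D_{\bar a}$. Since $\varphi$ is real, $\varrho(\bar a)=\varrho(a)$. As $\overline{a'}=-a'$, we conclude that $d\varrho(0)[a']=0$.

For (iii), differentiate \eqref{cayley} twice at $a=0$. The result is a convergent sum of operators $P_1\gamma(a)P_2\gamma(a)P_3$, where $P_1,P_2,P_3$ are functions of $D_0$ and act trivially on $\C^N$. Insert $a=\sum a^\alpha T_\alpha$ and take the trace over $\C^N$. Since $\tr(T_\alpha T_{\alpha'})=\delta_{\alpha\alpha'}$, only the diagonal terms remain.
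\end{proof}
\end{appendices}

\end{document}
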